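\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[The exact range of Mumford vanishing]{The exact range of Mumford vanishing for varieties not of general type}
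\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective normal variety of dimension $n\geq 2$ in characteristic $p>0$ whose canonical divisor is not big, and let $L$ be a nef and big Cartier divisor. We prove that $H^1(X,-L)=0$ if $p\geq n+3$, and also if $p=n+2$ and the base field is perfect. Both bounds are optimal for every $n$: there are smooth counterexamples over algebraically closed fields whenever $p\leq n+1$, and regular counterexamples over imperfect fields when $p=n+2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In characteristic zero, $H^1(X,-L)=0$ for every nef and big Cartier divisor $L$ on a projective normal variety $X$ of dimension at least two. This statement, which goes back to Mumford and Ramanujam, fails in every positive characteristic by Raynaud's examples \cite{Ray78}. One may still hope to recover it when $K_X$ is not big.

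For surfaces with $K_X$ not big, the vanishing holds if $p\geq 5$ \cite[Theorem 3]{Muk13}, and quasi-elliptic surfaces violate it if $p\leq 3$. For threefolds, Kawakami and Tanaka proved it over any field of characteristic $p\geq 7$, assuming that $K_X$ is $\Q$-Cartier \cite{KT26}. Their result extends a theorem of Patakfalvi and Waldron \cite[Theorem 1.6]{PW22}, and its proof uses resolution of singularities and the minimal model program in dimension three. We determine, in every dimension, the characteristics in which the vanishing holds.

\begin{theoremA}[Theorem \ref{t vanishing}]\label{intro vanishing}
Let $X$ be a projective normal variety of dimension $n\geq 2$ over a field $\kappa$ of characteristic $p>0$ such that the Weil divisor $K_X$ is not big. Assume that either
\begin{enumerate}
\item $p\geq n+3$, or
\item $p=n+2$ and $\kappa$ is perfect.
\end{enumerate}
Then $H^1(X,-L)=0$ for every nef and big Cartier divisor $L$ on $X$.
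\end{theoremA}

There are counterexamples for all the remaining pairs $(n,p)$, and perfectness cannot be dropped in (2).

\begin{theoremA}[Theorems \ref{t example1} and \ref{t example2}]\label{intro examples}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\geq 2$.
\begin{enumerate}
\item If $p\leq n+1$, then there are a smooth projective $n$-fold $X$ over $k$ with $K_X$ not big and a semi-ample and big divisor $L$ such that $H^1(X,-L)\neq 0$.
\item If $p=n+2$, then there are a regular projective $n$-fold $X$ over the function field of a curve over $k$ with $K_X\equiv 0$ and an ample divisor $L$ such that $H^1(X,-L)\neq 0$.
\end{enumerate}
\end{theoremA}

\begin{rem}
\begin{enumerate}
\item For threefolds over an algebraically closed field, the vanishing therefore holds exactly when $p\geq 5$. Over arbitrary fields, the bound $p\geq 7$ of \cite{KT26} is the best possible.
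\item The earlier counterexamples with $K_X$ not big that we know of are in characteristic two or three \cite{Ray78}, \cite{Muk13}, \cite{Mad16}, \cite{KT26}, \cite{Tan26}.
\item We do not know whether $L$ can always be taken ample in Theorem \ref{intro examples}(1).
\end{enumerate}
\end{rem}

The key step in \cite{KT26} is the pseudo-effectivity of $K_X+5L$ on threefolds for $p\geq 7$, and it is expected there that $5$ can be replaced by $4$. We confirm this in all dimensions and all positive characteristics, and we also treat the borderline case.

\begin{theoremA}[Theorem \ref{t adjoint}]\label{intro adjoint}
Let $Y$ be a projective normal variety of dimension $n\geq 1$ over a field $\kappa$ of characteristic $p>0$, and let $L$ be a nef and big Cartier divisor. Then $K_Y+(n+1)L$ is pseudo-effective. It is big if $\kappa$ is algebraically closed and $L^n>1$.
\end{theoremA}

For smooth $Y$, the first assertion already follows from the optimal bend-and-break theorem of Jovinelly, Lehmann and Riedl \cite[Theorem 1.1]{JLR25} and the duality of \cite{BDPP13}. The second assertion is what gives the case $p=n+2$ of Theorem \ref{intro vanishing}.

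\subsection{Overview of the proofs of Theorems \ref{intro vanishing} and \ref{intro adjoint}}

Theorem \ref{intro vanishing} is deduced from Theorem \ref{intro adjoint} by Ekedahl's inseparable covers \cite{Eke88}, as in \cite[II.6]{Kol96} and \cite{KT26}. A nonzero class in $H^1(X,-L)$ killed by Frobenius gives a finite morphism $\psi:Y\to X$ of degree $p$ with $\psi^*K_X\sim K_Y+(p-1)\psi^*L+D$ for some $D\geq 0$. Over an algebraically closed field we have $(\psi^*L)^n\geq p>1$, so $\psi^*K_X$ is big as soon as $p-1\geq n+1$.

For Theorem \ref{intro adjoint}, we estimate the dimension of the space of maps of $L$-degree $d$ from a curve to $Y$. N\'eron's smoothening gives a lower bound in terms of $K_Y$, and this replaces resolution of singularities. Breaking off many rational curves at once, as in \cite{JLR25}, gives the upper bound $(n+1)d+O(1)$. If this bound is nearly attained, then most of the rational curves have degree one. When $L^n>1$, the curves of degree one through a smooth point lie in a divisor (cf.\ \cite{KK00}). Counting the parameters of the broken curves then lowers $n+1$ to $n+1-\epsilon$.

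\subsection{Overview of the proof of Theorem \ref{intro examples}}

Like the surfaces in \cite{Mad16} and \cite{Tan26}, our examples are quotients by rational vector fields. For odd $p$, the main ingredient is the vector field
\[
\theta=-\frac{1}{x_1+\cdots+x_{p-1}}\sum_{i=1}^{p-1}x_i^2\frac{\partial}{\partial x_i}
\qquad\text{on }\P^{p-2}.
\]
It satisfies $\theta^p=\theta$, and its numerator has no zero on its polar hyperplane. Let $D$ be a nonzero vector field with $D^p=D$ on an ordinary elliptic curve $C_0$. The quotient of $\P^{p-2}\times C_0$ by $\theta+D$ is smooth with $K\equiv 0$. For $p=3$ it is a quasi-elliptic surface, and for $p\geq 5$ its generic fibre gives (2).

To obtain (1), we replace $C_0$ by a product of highly ramified covers of $C_0$. The ramification allows us to make $L$ big. It also makes the quotient singular, and we reduce these singularities to toric ones by explicit blowups.

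\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item Varieties are integral. They are defined over an algebraically closed field $k$ of characteristic $p>0$ unless another field is mentioned. The function field of $X$ is denoted by $K(X)$.
\item A Weil $\Q$-divisor $D$ on a projective normal variety is \emph{big} if $D\sim_{\Q}A+E$ with $A$ ample and $E$ effective. It is \emph{pseudo-effective} if $D+A$ is big for every ample $\Q$-divisor $A$. These are the usual notions when $D$ is $\Q$-Cartier. Both are preserved by pullback under finite surjective morphisms and by push-forward under generically finite surjective morphisms.
\item Let $Y$ be smooth, $\Delta$ a simple normal crossing divisor and $\delta$ a rational vector field. We denote by $J(\delta,\Delta)\subset K(Y)$ the fractional ideal obtained by contracting $\Omega^1_Y(\log\Delta)$ with $\delta$. Since $\Omega^1_Y(\log\Delta)$ is locally generated by forms $du/u$, this ideal is locally generated by elements $\delta(u)/u$.
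\end{enumerate}

We use the following form of the duality theorem of \cite{BDPP13}, which holds in any characteristic \cite[Theorem 2.22]{FL17}.

\begin{thm}\label{t BDPP}
Let $D$ be a $\Q$-Cartier $\Q$-divisor on a projective normal variety $Y$ and let $W\subsetneq Y$ be a closed subset. If $D\cdot C\geq 0$ for all curves $C\not\subset W$, then $D$ is pseudo-effective.
\end{thm}

\subsection{Quotients by vector fields}

Let $Y$ be a smooth projective variety. Let $\delta\neq 0$ be a rational vector field which is \emph{$p$-closed}, i.e., $\delta^p\in K(Y)\delta$. Every rational multiple of $\delta$ is again $p$-closed. The quotient $Y/\delta$ is the projective normal variety with structure sheaf $\MO_Y\cap\ker\delta$, and $\psi:Y\to Y/\delta$ is finite and purely inseparable of degree $p$.

Write locally $\delta=h\delta_0$, where $\delta_0$ is regular and has no zero in codimension one. The functions $h$ define a divisor $(\delta)$. By \cite{RS76}, $Y/\delta$ is smooth at the image of every point where $\delta_0$ does not vanish, and
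\begin{equation}\label{e RS}
\psi^*K_{Y/\delta}\sim K_Y-(p-1)(\delta).
\end{equation}

\begin{lem}\label{l toric}
Let $Y$ and $\delta$ be as above. If $J(\delta,\Delta)$ is invertible for some simple normal crossing divisor $\Delta$, then $Y/\delta$ has a projective resolution of singularities.
\end{lem}

\begin{proof}
By a theorem of W{\l}odarczyk, a variety in any characteristic that locally admits \'etale morphisms to toric varieties has a projective resolution (\cite[Theorem 8.3.2]{Wlo03}, \cite[Theorem 7.17.1]{Wlo22}). We check this condition.

Fix a closed point $y\in Y$ and a generator $\delta(u)/u$ of $J(\delta,\Delta)_y$. Then $\delta_0:=(u/\delta(u))\delta$ is regular at $y$. It is $p$-closed and $\delta_0(u)=u$, so $\delta_0^p=\delta_0$. Hence $\MO_{Y,y}$ is the direct sum of the eigenspaces of $\delta_0$, with eigenvalues in $\F_p$. We can therefore choose eigenfunctions $u_1,\dots,u_n$ whose differentials form a basis of $\Omega^1_Y$ on an affine neighbourhood $\Spec R$ of $y$. As $R$ is \'etale over $k[u_1,\dots,u_n]$, we have $R=R^p\otimes_{k[u_1^p,\dots,u_n^p]}k[u_1,\dots,u_n]$, and so
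\[
R\cap\ker\delta=R^p\otimes_{k[u_1^p,\dots,u_n^p]}k[u_1,\dots,u_n]^{\delta_0}.
\]
This ring is \'etale over $k[u_1,\dots,u_n]^{\delta_0}$, which is the toric algebra spanned by the monomials of eigenvalue zero.
\end{proof}

\subsection{A criterion for non-vanishing}

The next lemma is due to Tango \cite{Tg72} for curves and to Mukai \cite{Muk13} in higher dimension.

\begin{lem}\label{l Tango}
Let $X$ be a smooth variety and $L$ a divisor. Assume that some $f\in K(X)$ satisfies $df\neq 0$ and $\Div(df)\geq pL$. Let $V$ be either $X$ or the generic fibre of a dominant morphism from $X$ to a variety. If $H^0(V,-pL)=0$, then $H^1(V,-L)\neq 0$.
\end{lem}

\begin{proof}
Let $B^1\subset Z^1\subset F_*\Omega^1_X$ be the sheaves of locally exact and of closed forms. The Cartier operator gives $Z^1/B^1\simeq\Omega^1_X$, which is torsion-free. Thus a regular form that is exact at the generic point lies in $B^1$. For a local equation $h$ of $L$, this applies to $d(f/h^p)=h^{-p}df$. Hence $df$ is a nonzero section of $B^1\otimes\MO_X(-L)$. We conclude by restricting to $V$ the exact sequence
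\[
0\to\MO_X(-L)\to F_*\MO_X(-pL)\to B^1\otimes\MO_X(-L)\to 0.\qedhere
\]
\end{proof}

\section{Positivity of $K_Y+(n+1)L$}

In this section, $C$ denotes an arbitrary smooth projective curve and $g$ its genus.

\subsection{A lower bound for deformations}

\begin{lem}\label{l lower}
Let $Y$ be a projective normal variety of dimension $n$. There are a birational morphism $\mu:Y'\to Y$ from a projective normal variety and a Cartier divisor $K'$ on $Y'$ with $\mu_*K'\sim K_Y$ that have the following property. If $f':C\to Y'$ is a morphism and the image of $f:=\mu\circ f'$ meets the smooth locus of $Y$, then
\[
\dim_{[f]}\Mor(C,Y)\geq-\deg f'^*K'+n(1-g).
\]
\end{lem}

\begin{proof}
Choose $\mu$, an isomorphism over the smooth locus, such that $\mathcal E:=\mu^*\Omega^1_Y/(\text{torsion})$ is locally free and $\mathrm{Fitt}_n(\Omega^1_Y)\MO_{Y'}=\MO_{Y'}(-G)$ for a Cartier divisor $G$. Let $K'$ be a divisor of $(\det\mathcal E)(nG)$. Since $Y$ is smooth in codimension one, $\mu_*K'\sim K_Y$.

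We apply N\'eron's smoothening \cite[Section 3.3]{BLR90}. Let $\mathcal Y\to C$ be a morphism from a projective variety of dimension $n+1$, with a section $\sigma$ that meets the smooth locus of the morphism. Let $\tau$ be the length of the torsion of $\sigma^*\Omega^1_{\mathcal Y/C}$ and let $\mathcal V$ be its torsion-free quotient. Suppose that there is torsion at $c\in C$. We claim that blowing up the point $\sigma(c)$ and lifting $\sigma$ decreases $\tau$ and replaces $\mathcal V$ by $\mathcal V(c)$.

Let $R:=\MO_{C,c}$, with uniformiser $\pi$. Near $\sigma(c)$, write $\mathcal Y_R=\Spec R[y_1,\dots,y_N]/I$ with $\sigma=\{y=0\}$. The stalk of $\sigma^*\Omega^1_{\mathcal Y/C}$ is $R^N/\Lambda$, where $\Lambda$ consists of the linear parts of the elements of $I$. The lifted section lies in the chart $y=\pi y'$; let $\Lambda'\subset R^N$ be the corresponding module there. For $P\in I$, the polynomial $P(\pi y')/\pi$ vanishes on this chart and has the same linear part as $P$. Hence $\Lambda\subset\Lambda'$. Both modules have rank $N-n$, so they have the same saturation. Since there is torsion, some $P\in I$ has linear part $\pi\ell$ with $\ell\in R^N\setminus\Lambda$. Then $P(\pi y')/\pi^2$ shows that $\ell\in\Lambda'$. Together with $dy=\pi\,dy'$, this proves the claim.

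Start with $\mathcal Y=Y\times C$ and the graph of $f$, for which $\mathcal V=f'^*\mathcal E$ and $\tau=\deg f'^*G$. After at most $\deg f'^*G$ blowups we reach $\tau=0$, and then $\deg\mathcal V\leq\deg f'^*K'$. The new $\mathcal Y\to C$ is smooth along $\sigma$. Its space of sections thus has dimension at least $\chi(C,\mathcal V^\vee)=-\deg\mathcal V+n(1-g)$ at $\sigma$ \cite[II.1.7]{Kol96}. This space maps injectively to $\Mor(C,Y)$.
\end{proof}

\subsection{An upper bound for deformations}

\begin{nota}\label{n W}
Let $Y$ be a projective normal variety of dimension $n\geq 1$ and $L$ a nef and big Cartier divisor. By Kodaira's lemma, there are an integer $r>0$ and a divisor $W=A+E\in|rL|$, where $E$ is effective and $A$ is an effective ample divisor containing the singular locus of $Y$. Set $U:=Y\setminus\Supp W$. Then $U$ is smooth, and every curve meeting $U$ has $L$-degree at least one. Set $\epsilon:=1/(n+r+4)$.
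\end{nota}

Part (1) of the next proposition is a variant of \cite[Lemma 2.1]{JLR25}.

\begin{prop}\label{p upper}
In Notation \ref{n W}, let $f:C\to Y$ be a morphism whose image meets $U$, and set $d:=\deg f^*L$.
\begin{enumerate}
\item $\dim_{[f]}\Mor(C,Y)\leq(n+1)d+n+g$.
\item If $L^n>1$, then $\dim_{[f]}\Mor(C,Y)\leq(n+1-\epsilon)d+2n+2g$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $Y\subset\P^N$ and set $\mathcal A:=f^*\MO(1)$. In the projective space of lines in $H^0(C,\mathcal A)^{\oplus(N+1)}$, let $Q$ be the closed subset of tuples satisfying the homogeneous equations of $Y$. A point $q\in Q$ has a divisor of common zeros $B_q$ and defines a morphism $f_q:C\to Y$. The pair $(f_q,B_q)$ determines $q$, and it depends algebraically on $q$ on each stratum of a finite stratification of $Q$.

The points with $B_q=0$ form the fibre of $\Mor(C,Y)\to\Pic C$ through $[f]$. Since $\dim\Pic C=g$, there is an irreducible locally closed set $M\subset Q$ of such points with $[f]\in M$ and $\dim M\geq\dim_{[f]}\Mor(C,Y)-g$. All its members have $L$-degree $d$. Set
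\[
h:=\dim M-n(d+1).
\]
It is enough to show that $h\leq d$, and that $h\leq(1-\epsilon)d+n+g$ if $L^n>1$. We may assume $h\geq 1$.

Choose distinct points $c_1,\dots,c_{d+1}\in f^{-1}(U)$. Let $\Gamma\subset Q\times U^{d+1}$ be the closure of
\[
\Gamma^\circ:=\{(q,x_1,\dots,x_{d+1})\in M\times U^{d+1}\mid x_i=f_q(c_i)\text{ for all }i\}.
\]
It is irreducible of dimension $\dim M$. At a point $(q,x)\in\Gamma$, we have $x_i=f_q(c_i)$ whenever $c_i\notin\Supp B_q$.

\setcounter{step}{0}
\begin{step}
For every $(q,x)\in\Gamma$, there are integers $m_c\geq 0$, indexed by $c\in\Supp B_q$, with the following properties.
\begin{enumerate}
\item[(a)] $\deg f_q^*L+\sum_c m_c=d$.
\item[(b)] $m_c\geq 1$ if $f_q(c)\in U$ or $c\in\{c_1,\dots,c_{d+1}\}$.
\item[(c)] If $m_{c_i}=1$ and $f_q(c_i)\in U$, then $x_i$ and $f_q(c_i)$ lie on an irreducible curve of $L$-degree one.
\end{enumerate}
\end{step}

Take a smooth pointed curve $(T,0)$ and a morphism $T\to\Gamma$ that sends $0$ to $(q,x)$ and $T\setminus\{0\}$ into $\Gamma^\circ$. We obtain a rational map $C\times T\dashrightarrow Y$, given by sections whose common zero locus is the finite set $\Supp B_q\times\{0\}$. As $C\times T$ is a smooth surface, this set is exactly the indeterminacy locus. Resolve the map by point blowups, obtaining $\Phi:\Sigma\to Y$.

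The fibre of $\Sigma$ over $0$ is the sum of the strict transform of $C\times\{0\}$ and of effective divisors $R_c$, where $\Supp R_c$ is the preimage of $(c,0)$. Set $m_c:=\Phi^*L\cdot R_c$. Then (a) holds. The set $\Phi(R_c)$ is connected and is not a point. It contains $f_q(c)$, and it contains $x_i$ if $c=c_i$. Each of its components that meets $U$ contributes at least one to $m_c$, which gives (b). If $m_c=1$, then at most one component meets $U$, and such a component has degree one. This gives (c).

\begin{step}
For $1\leq j\leq\min\{h,d+1\}$, the set
\[
\Gamma_j:=\{(q,x)\in\Gamma\mid c_1,\dots,c_j\in\Supp B_q\}
\]
is nonempty of dimension at least $\dim M-j$. Moreover, (1) holds.
\end{step}

On $\Gamma$, the vector $q(c_i)\in k^{N+1}$ lies on the line $x_i$. It therefore defines a section $\lambda_i$ of $\MO_Q(1)\otimes\mathrm{pr}_i^*\MO_U(-1)$ on $\Gamma$, which vanishes exactly when $c_i\in\Supp B_q$. A nonempty fibre of $\Gamma\to U^{d+1}$ is projective of dimension at least $h$, and these line bundles are ample on it. So $\lambda_1,\dots,\lambda_j$ have a common zero, and their zero locus $\Gamma_j$ has codimension at most $j$ in $\Gamma$.

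By (a) and (b), the points $c_1,\dots,c_{d+1}$ never all lie in $\Supp B_q$. Hence $h\leq d$, which proves (1).

\begin{step}
The assertion (2) holds.
\end{step}

Assume $L^n>1$ and fix $m$ with $h^0(Y,mL)>\binom{m+n}{n}$. For each $y\in U$ we can choose $D_y\in|mL|$ with $\mult_yD_y>m$. Every irreducible curve of $L$-degree one through $y$ is contained in $D_y$.

Set $e:=d-h$. We bound $\dim\Gamma_h$ from above. For $(q,x)\in\Gamma_h$, property (a) reads
\begin{equation}\label{e budget}
\deg f_q^*L+\sum_{i=1}^h(m_{c_i}-1)+\sum_{c\neq c_1,\dots,c_h}m_c=e,
\end{equation}
and all terms are non-negative. Some $c_j$ is not in $\Supp B_q$, so $f_q(C)$ meets $U$. Hence $f_q^{-1}(W)$ has at most $re$ points.

Consider first the image of $\Gamma_h$ in $Q$. By (1), the morphisms $f_q$ that occur form a family of dimension at most $(n+1)e+n+g$. By (b) and \eqref{e budget}, $B_q$ has at most $e$ points outside the finite set $\{c_1,\dots,c_h\}\cup f_q^{-1}(W)$. So for fixed $f_q$, the divisors $B_q$ form a family of dimension at most $e$. The image of $\Gamma_h$ thus has dimension at most $(n+2)e+n+g$.

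Consider next the fibre of $\Gamma_h$ over $q$. For each of its points, \eqref{e budget} shows that at least $h-e-re$ of the indices $i\leq h$ satisfy $m_{c_i}=1$ and $f_q(c_i)\in U$. For these indices, $x_i\in D_{f_q(c_i)}$ by (c). There are finitely many sets of indices, so the fibre has dimension at most $n(d+1)-h+(r+1)e$.

Step 2 gives $\dim\Gamma_h\geq n(d+1)$. Comparing the estimates, we get
\[
h\leq(n+r+3)(d-h)+n+g.
\]
Hence $h\leq(1-\epsilon)d+n+g$.
\end{proof}

\subsection{Proof of Theorem \ref{intro adjoint}}

\begin{thm}\label{t adjoint}
Let $Y$ be a projective normal variety of dimension $n\geq 1$ over a field $\kappa$ of characteristic $p>0$, and let $L$ be a nef and big Cartier divisor.
\begin{enumerate}
\item $K_Y+(n+1)L$ is pseudo-effective.
\item If $\kappa$ is algebraically closed and $L^n>1$, then $K_Y+(n+1)L$ is big.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $\kappa$ is algebraically closed. Take $W$ and $\epsilon$ as in Notation \ref{n W}, and $\mu$ and $K'$ as in Lemma \ref{l lower}. Set $a:=n+1-\epsilon$ if $L^n>1$, and $a:=n+1$ otherwise.

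Let $C'\subset Y'$ be a curve not contained in $\mu^{-1}(W)$, of geometric genus $g$. Compose its normalisation with the $e$-th iterate of the $\kappa$-linear Frobenius morphism. This multiplies degrees by $p^e$ and does not change the genus. Lemma \ref{l lower} and Proposition \ref{p upper} give
\[
-p^eK'\cdot C'+n(1-g)\leq ap^e\mu^*L\cdot C'+2n+2g.
\]
Letting $e\to\infty$, we get $(K'+a\mu^*L)\cdot C'\geq 0$. By Theorem \ref{t BDPP}, $K'+a\mu^*L$ is pseudo-effective, and so is its push-forward $K_Y+aL$. Since $L$ is big, (1) and (2) follow in this case.

For (1) in general, we may assume $\kappa=H^0(Y,\MO_Y)$. Let $Z$ be the normalisation of $(Y_{\overline\kappa})_{\mathrm{red}}$ and let $\nu:Z\to Y$ be the induced morphism. By \cite[Theorem 4.2]{Tan18a}, $\nu^*K_Y\sim K_Z+D$ for some effective divisor $D$. Hence $\nu^*(K_Y+(n+1)L)$ is pseudo-effective. The variety $Z$ descends to a finite extension of $\kappa$, giving a finite cover of $Y$ on which the pullback of $K_Y+(n+1)L$ is pseudo-effective. Pushing forward gives (1).
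\end{proof}

\section{Mumford vanishing}

\begin{lem}\label{l asymptotic}
Let $X$ be a projective normal variety of dimension $n\geq 2$ over a field, and let $L$ be a nef and big Cartier divisor. Then $H^1(X,-mL)=0$ for $m\gg 0$.
\end{lem}

\begin{proof}
If $n=2$, the group injects into the corresponding group on a resolution. That group vanishes for $m\gg0$ by Serre duality and \cite[Theorem 3.8]{Tan18b}.

Let $n\geq 3$. By Fujita's vanishing theorem \cite{Fuj83}, there is a very ample divisor $H$ such that the sheaves $\mathcal H^j(\omega_X^\bullet)\otimes\MO_X(H+mL)$ have no higher cohomology for any $j$ and any $m\geq 0$. As $X$ is normal, $\mathcal H^{-1}(\omega_X^\bullet)=0$. Duality then gives $H^1(X,-H-mL)=0$ for $m\geq 0$. After a purely transcendental extension of the base field, we may take $H$ to be the generic member of its linear system, which is a normal variety. Now $H^1(X,-mL)$ injects into $H^1(H,-mL|_H)$, and we conclude by induction.
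\end{proof}

Theorem \ref{intro vanishing} is the case $m=1$ of the following result.

\begin{thm}\label{t vanishing}
Let $X$ be a projective normal variety of dimension $n\geq 2$ over a field $\kappa$ of characteristic $p>0$ such that $K_X$ is not big. Let $L$ be a nef and big Cartier divisor and $m$ a positive integer. Assume that $m(p-1)>n+1$, or that $m(p-1)=n+1$ and $\kappa$ is perfect. Then $H^1(X,-mL)=0$.
\end{thm}

\begin{proof}
We may assume $\kappa=H^0(X,\MO_X)$. If $\kappa$ is perfect, then $X$ is geometrically normal, and we may further assume that $\kappa$ is algebraically closed.

Suppose $H^1(X,-mL)\neq 0$. By Lemma \ref{l asymptotic}, some $N=p^emL$ with $e\geq 0$ satisfies $H^1(X,-N)\neq 0$ and $H^1(X,-pN)=0$. Represent a nonzero class in $H^1(X,-N)$ by a cocycle $(\xi_{ij})$, and write $\xi_{ij}^p=f_i-f_j$ with local sections $f_i$ of $\MO_X(-pN)$. If one $f_i$ were a $p$-th power at the generic point, then all would be. Their roots would be regular by normality, and $(\xi_{ij})$ would be a coboundary. Hence the equations
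\[
z_i^p=f_i,\qquad z_i-z_j=\xi_{ij}
\]
define an integral cover of $X$ of degree $p$. Over the regular locus of $X$, this cover is Gorenstein, and its dualising sheaf is the pullback of $\MO_X(K_X-(p-1)N)$ \cite[Proposition 1.1.2]{Mad16}. Let $\psi:Y\to X$ be its normalisation. For the effective divisor $D$ given by the conductor, we obtain
\[
\psi^*K_X\sim\bigl(K_Y+(n+1)\psi^*L\bigr)+\bigl(p^em(p-1)-n-1\bigr)\psi^*L+D.
\]

If $m(p-1)>n+1$, the right-hand side is big by Theorem \ref{t adjoint}(1). In the other case, $\kappa$ is algebraically closed and $(\psi^*L)^n=p\,(L^n)>1$, so it is big by Theorem \ref{t adjoint}(2). Thus $K_X$ is big, contrary to the assumption.
\end{proof}

\section{Counterexamples}

\subsection{A vector field on projective space}

\begin{nota}\label{n theta}
We define a projective space $P=\P^r$, an effective divisor $H$ and a rational vector field $\theta$ on $P$.
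\begin{enumerate}
\item If $p$ is odd, set $r:=p-2$ and let $x_1,\dots,x_{p-1}$ be the homogeneous coordinates. Set
\[
s_j:=\sum_ix_i^j,\qquad\partial:=-\sum_ix_i^2\frac{\partial}{\partial x_i},\qquad\theta:=s_1^{-1}\partial,\qquad H:=\{s_1=0\}.
\]
The derivation $\theta$ has degree zero, so it acts on $K(P)$.
\item If $p=2$, set $r:=1$ and let $x$ be an affine coordinate. Set $\theta:=(x^{-2}+x)\,d/dx$ and $H:=2[0]$.
\end{enumerate}
In both cases, $K_P+(p-1)H\sim 0$.
\end{nota}

\begin{lem}\label{l theta}
In Notation \ref{n theta}, we have the following.
\begin{enumerate}
\item $\theta^p=\theta$.
\item $\theta$ is a global section of $T_P(H)$ with no zero on $\Supp H$.
\item There are a birational morphism $\beta:P'\to P$ from a smooth projective variety and a simple normal crossing divisor $E=E_1+\cdots+E_r$, with each $E_j$ smooth, such that
\[
\MO_{P'}+J(\theta,E)=\sum_{j=1}^r\MO_{P'}(\beta^*H+E_j).
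\]
Moreover, $\beta^*H=E$ if $p$ is odd, and $\beta^*H=2E$ if $p=2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p=2$, then $\theta^2(x)=\theta(x)$ and $\theta(x)/x=x^{-3}+1$, and $\theta$ is regular away from $0$. All the assertions follow, with $P'=P$ and $E=[0]$.

Let $p$ be odd. In the variables $y_i:=1/x_i$ we have $\partial=\sum_i\partial/\partial y_i$, so $\partial^p=0$. Hence $\theta^p=\lambda\theta$ for some $\lambda\in k(x_1,\dots,x_{p-1})$. Since $\theta(y_1\cdots y_{p-1})=y_1\cdots y_{p-1}$, we get $\lambda=1$. This proves (1).

For $1\leq j\leq p-1$, set $Z_j:=\{s_1=\cdots=s_j=0\}\subset P$. Take a point of $Z_j$. Let $v_1,\dots,v_h$ be the distinct nonzero values of its coordinates, with multiplicities $m_1,\dots,m_h$. These multiplicities lie between $1$ and $p-1$, so they are nonzero in $k$. As $\sum_am_av_a^i=0$ for $1\leq i\leq j$, the Vandermonde determinant forces $h>j$. It follows that $Z_{r+1}=Z_{p-1}$ is empty. It also follows that the Jacobian matrix $(ix_a^{i-1})_{i\leq j,\,a}$ has rank $j$. Thus $Z_j$ is smooth of codimension $j$ for $j\leq r$.

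On a chart $\{x_a\neq 0\}$, set $\sigma_j:=s_j/x_a^j$ and $\partial_0:=x_a^{-1}\partial$. Then $\partial_0$ is a regular vector field and $\theta=\partial_0/\sigma_1$. From $\partial s_j=-js_{j+1}$ we get
\begin{equation}\label{e chain}
\partial_0(\sigma_j)=j(\sigma_j-\sigma_{j+1}).
\end{equation}
A point of $H$ lies in $Z_j\setminus Z_{j+1}$ for some $j\leq r$, and $\partial_0(\sigma_j)$ does not vanish there. This proves (2).

For (3), blow up $Z_r$, then the strict transform of $Z_{r-1}$, and so on down to $Z_2$. Let $E_j$ be the strict transform of the exceptional divisor arising from $Z_j$, and let $E_1$ be the strict transform of $H$. In local parameters this is the blowup of a flag of coordinate subspaces. Hence $P'$ and the $E_j$ are smooth, $E$ has simple normal crossings, and
\[
I_j:=(\sigma_1,\dots,\sigma_j)\MO_{P'}=\MO_{P'}(-E_j-\cdots-E_r)\qquad(1\leq j\leq r+1).
\]
In particular, $\beta^*H=E$ and $I_{j+1}I_j^{-1}=\MO_{P'}(E_j)$.

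The required equality is clear outside $E$, where $\theta$ is regular. We work at a point $w\in E$. For $j\leq r$, choose a generator $g_j$ of $I_j$ among $\sigma_1,\dots,\sigma_j$. The ring $\MO_{P',w}$ is a localisation of the algebra generated over $\MO_{P,\beta(w)}$ by the $\sigma_i/g_j$ with $i\leq j\leq r$. So $\Omega^1_{P'}(\log E)$ is generated by $\beta^*\Omega^1_P$ and the forms $d(\sigma_i/g_j)$ and $dg_j/g_j$. Equivalently, it is generated by $\beta^*\Omega^1_P$ and the forms $d\sigma_i/g_j$ with $i\leq j\leq r$.

The values of $\partial_0$ on $\beta^*\Omega^1_P$ are regular. By \eqref{e chain}, $\partial_0(\sigma_i)/g_j$ lies in $I_{i+1}I_j^{-1}$, so it is regular unless $i=j$ and $w\in E_j$. If $w\in E_j$, then the principal ideal $I_{j+1}=(g_j,\sigma_j-\sigma_{j+1})$ is not generated by $g_j$. It is therefore generated by $\sigma_j-\sigma_{j+1}$, and $\partial_0(\sigma_j)/g_j$ generates $\MO_{P'}(E_j)$. Thus $J(\partial_0,E)=\sum_j\MO_{P'}(E_j)$ at $w$. Dividing by $\sigma_1$ gives (3).
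\end{proof}

\subsection{The quotient and its resolution}

\begin{nota}\label{n quotient}
Let $C_0$ be an ordinary elliptic curve with origin $O$, and let $Q$ be a point of order $p$. Take $t\in K(C_0)$ with $\Div(t)=pQ-pO$. Then $t$ is not a $p$-th power, and $dt/t$ is regular and nowhere zero. Fix an integer $b\geq 1$. We consider two cases.
\begin{enumerate}
\item[(I)] $M>p(p+1)b$ is an integer prime to $p$. The smooth projective curve $C$ is the cover of $C_0$ obtained by extracting an $M$-th root of a nonconstant function with only simple zeros and poles. The divisor $S_C\neq 0$ is its reduced ramification divisor.
\item[(II)] $b=M=1$, $C=C_0$ and $S_C=0$.
\end{enumerate}
In both cases, $dt/t$ has divisor $(M-1)S_C$ on $C$. Hence the rational vector field $D:=t\,d/dt$ on $C$ satisfies $D^p=D$ and $J(D,S_C)=\MO_C(MS_C)$.

Set $Y:=P\times C^b$. Let $D_l$ and $S_l$ be the vector field and the divisor on $Y$ given by $D$ and $S_C$ on the $l$-th copy of $C$. We regard $t$ as a function on the first copy, and we keep the names $H$, $E_j$, $S_l$ for pullbacks to products. Set
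\[
\delta:=\theta+D_1+\cdots+D_b,\qquad S:=S_1+\cdots+S_b.
\]
The summands of $\delta$ commute, so $\delta^p=\delta$. By Lemma \ref{l theta}(2), $(\delta)=-H-(M-1)S$. On $Y_1:=P'\times C^b$, Lemma \ref{l theta}(3) gives
\begin{equation}\label{e J}
J(\delta,E+S)=\sum_{j=1}^r\MO_{Y_1}(H+E_j)+\sum_{l=1}^b\MO_{Y_1}(MS_l).
\end{equation}
\end{nota}

\begin{lem}\label{l resolution}
In Notation \ref{n quotient}, the variety $Y/\delta$ has a projective resolution $X\to Y/\delta$, and $K_X$ is not big. In case (II), $Y/\delta$ is smooth and $K_{Y/\delta}\equiv 0$.
\end{lem}

\begin{proof}
The fractional ideal \eqref{e J} is monomial with respect to the simple normal crossing divisor $E+S$. Such an ideal becomes invertible after a sequence $Y_2\to Y_1$ of blowups along intersections of boundary components \cite{Gow05}, where the boundary at each stage is the reduced preimage of $E+S$. Under these blowups, the sheaf of logarithmic $1$-forms pulls back to the sheaf of logarithmic $1$-forms. Hence $J(\delta,\Delta)$ is invertible for the boundary $\Delta$ of $Y_2$. By Lemma \ref{l toric}, $Y_2/\delta$ has a projective resolution $X$, which is also a resolution of $Y/\delta$.

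By \eqref{e RS} and $K_P+(p-1)H\sim 0$, the pullback of $K_{Y/\delta}$ to $Y$ is linearly equivalent to
\[
\mathrm{pr}_2^*K_{C^b}+(p-1)(M-1)S.
\]
This divisor comes from $C^b$, so it is not big. Hence $K_{Y/\delta}$ is not big. As $K_{Y/\delta}$ is the push-forward of $K_X$, neither is $K_X$.

In case (II), the displayed divisor is trivial. The section $\delta$ of $T_Y(H)$ has no zero on $H$ by Lemma \ref{l theta}(2). It has no zero outside $H$ because $D$ has none. Hence $Y/\delta$ is smooth.
\end{proof}

\subsection{Failure of vanishing}

Fix $X$ as in Lemma \ref{l resolution}, with $X=Y/\delta$ in case (II). The homomorphism $K(Y)\to K(X)$, $u\mapsto u^p$, defines a morphism of schemes
\[
\rho:X\to Y/\delta\to Y.
\]
The second arrow is finite and surjective, and it is semilinear over $k$.

\begin{prop}\label{p form}
There are a divisor $L$ on $X$ and a function $f\in K(X)$ such that
\[
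pL\sim\rho^*(H+pS),\qquad df\neq 0,\qquad\Div(df)\geq pL.
\]
\end{prop}

\begin{proof}
Differentials of elements of $K(X)$ are taken in $\Omega^1_{K(X)/k}$. Since $\delta(t)=t$, we have $t\notin K(X)$. Thus $t^p$ is not a $p$-th power in $K(X)$, and $\omega:=d(t^p)/t^p$ is nonzero.

\setcounter{step}{0}
\begin{step}
For every $u\in K(Y)$, we have $d(u^p)=\delta(u)^p\,\omega$.
\end{step}

Write $u=\sum_{i=0}^{p-1}a_it^i$ with $a_i\in K(X)$. Then $\delta(u)=\sum_iia_it^i$ and $d(u^p)=\sum_iia_i^pt^{pi}\,\omega$.

\begin{step}
We have $\Div(\omega)\geq\rho^*(H+pS)$.
\end{step}

Let $\Gamma\subset X$ be a prime divisor. Define a valuation $v$ of $K(Y)$ by $v(u):=\ord_\Gamma(u^p)$, and let $y$ be its centre on $Y_1$. For a divisor $G$ on $Y_1$, let $v(G)$ be the value of a local equation at $y$. If $G$ comes from $Y$, this is the coefficient of $\Gamma$ in $\rho^*G$. Consider the non-negative integers
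\[
\alpha:=\max_jv(E_j),\qquad\gamma:=\max_lv(S_l).
\]
Then $v(S)\leq b\gamma$, and $v(H)\leq p\alpha$ by Lemma \ref{l theta}(3). It is enough to show that $\ord_\Gamma\omega\geq v(H)+pb\gamma$.

For every $u\neq 0$, the form $d(u^p)/u^p=(\delta(u)/u)^p\omega$ has at most a simple pole along $\Gamma$. Hence $\ord_\Gamma\omega+1\geq-v(\delta(u)/u)$. The stalk of \eqref{e J} at $y$ is generated by elements $\delta(u)/u$, so
\[
\ord_\Gamma\omega+1\geq\max\{v(H)+\alpha,\ M\gamma\}.
\]
If $\alpha>pb\gamma$, the first term gives the desired inequality. If $\alpha\leq pb\gamma$ and $\gamma>0$, the second term gives
\[
\ord_\Gamma\omega\geq M\gamma-1\geq p^2b\gamma+pb\gamma\geq v(H)+pb\gamma.
\]
The remaining case is $\alpha=\gamma=0$, where we need $\ord_\Gamma\omega\geq 0$. Since $\Div(t)$ is divisible by $p$, we can write $t=ug^p$ with $u$ a unit at $y$. Then $\delta(u)=u$, so $\omega=d(u^p)/u^p$ is regular along $\Gamma$.

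\begin{step}
There is $z\in K(Y)$ such that $\delta(z)\neq 0$ and all coefficients of $\rho^*(H+\Div\delta(z))$ are divisible by $p$.
\end{step}

If $p=2$, take $z:=t$. Both $H$ and $\Div\delta(z)=\Div(t)$ are divisible by $2$.

Let $p$ be odd, and recall that $y_i=1/x_i$ satisfies $\partial y_i=1$. Set $\ell:=1/(y_1-y_2)$ and $z:=\ell y_1$. Then $\ell$ is homogeneous of degree one, $\partial\ell=0$, and $\delta(z)=\ell/s_1$. On the chart $\{x_a\neq 0\}$, the divisor $H+\Div\delta(z)$ is the divisor of $u:=\ell y_a$, and $\delta(u)/u=x_a/s_1$. By Step 1,
\[
d(u^p)/u^p=(x_a/s_1)^p\,\omega.
\]
By Step 2, this form is regular on the preimage of the chart in $X$. Its residue along a prime divisor $\Gamma$ is $\ord_\Gamma(u^p)$ modulo $p$. Hence $p$ divides $\ord_\Gamma(u^p)$ for every $\Gamma$ meeting this preimage, which proves Step 3.

\medskip
Now set
\[
L:=\tfrac1p\,\rho^*(H+\Div\delta(z))+\rho^*S,\qquad f:=z^p.
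\]
Then $pL\sim\rho^*(H+pS)$. By Steps 1 and 2, $df\neq0$ and $\Div(df)=\rho^*\Div\delta(z)+\Div(\omega)\geq pL$.
\end{proof}

\begin{thm}\label{t example1}
Let $n\geq\max\{2,p-1\}$. There are a smooth projective $n$-fold $X$ with $K_X$ not big and a semi-ample and big divisor $L$ such that $H^1(X,-L)\neq 0$.
\end{thm}

\begin{proof}
Take case (I) of Notation \ref{n quotient} with $b:=n-r\geq 1$. Let $X$ and $L$ be as in Lemma \ref{l resolution} and Proposition \ref{p form}. The divisor $H+pS$ is ample on $Y$, so $L$ is semi-ample and big. In particular $H^0(X,-pL)=0$, and Lemma \ref{l Tango} applies.
\end{proof}

\begin{thm}\label{t example2}
Assume $p\geq 5$.
\begin{enumerate}
\item There are a smooth projective variety $X$ of dimension $p-1$ with $K_X\equiv 0$ and a semi-ample divisor $L$ of numerical dimension $p-2$ such that $H^1(X,-L)\neq 0$.
\item There are a regular projective variety $V$ of dimension $p-2$ over $K(C_0)$ with $K_V\equiv 0$ and an ample divisor $L_V$ such that $H^1(V,-L_V)\neq 0$.
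\end{enumerate}
\end{thm}

\begin{proof}
Take case (II) of Notation \ref{n quotient}. Then $X=Y/\delta$ is smooth, $K_X\equiv 0$, and $\rho$ is finite. The divisor $L$ of Proposition \ref{p form} satisfies $pL\sim\rho^*H$, so it is semi-ample of numerical dimension $p-2$.

Let $V$ be the generic fibre of $\mathrm{pr}_2\circ\rho:X\to C_0$. It is regular and $K_V\equiv 0$. It is finite over $\P^{p-2}_{K(C_0)}$, so $L_V:=L|_V$ is ample. Both non-vanishing statements follow from Lemma \ref{l Tango}.
\end{proof}

\begin{rem}
Kawakami and Tanaka also prove $H^1(X,-L)=0$ for nef $L$ of numerical dimension at least two on klt threefolds with $-K_X$ nef, when $p\geq 7$ \cite{KT26}. We do not extend that theorem here. However, products of the variety in Theorem \ref{t example2}(1) with projective spaces show that, for $p\geq 5$, its analogue fails in every dimension $n\geq p-1$.
\end{rem}

\end{document}
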